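\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{condE}{Condition E}

\begin{document}

\title{\textbf{Neutral Shocks, Unemployment, and the Cyclical Dispersion of Wages, Earnings and Productivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add forward-looking search and persistent unemployment to a business cycle model with one-to-many sorting, and allow only shocks that treat all workers and all firms alike. We ask when recessions then move workers to worse firms, compress wages, spread out quality-adjusted productivity, and concentrate earnings. To first order, each of these happens for every distribution of types and every process of shocks if and only if two employment elasticities decline with the wage. The earnings result needs no order structure and covers multidimensional types; the others hold under log-supermodularity. The distribution of employment is a state variable that affects all prices, but a sine transform reduces the stochastic equilibrium to a family of static ones.
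\end{abstract}

\section{Introduction}

Three measures of dispersion move with the business cycle, and they do not move together. In recessions, productivity and sales growth fan out across firms \citep{bloom}. Wages of the employed become more equal \citep{gt}. Earnings become less equal once the jobless are counted \citep{hpv}. The first fact is usually attributed to shocks to second moments, and the other two are usually studied separately from it.

\citet{gt} propose that sorting connects the first two facts. When workers slide toward worse firms, the wage schedule flattens, each firm obtains better workers, and productivity differences grow. In their model, however, the slide is produced by a wedge that is assumed to hit good firms hardest. An ordinary productivity shock leaves every dispersion unchanged, and nobody is unemployed. They close with two problems: to drive the mechanism with explicit frictions and structural shocks, and to add search unemployment in order to understand why wage and income inequality behave differently. They expect both to require numerical methods.

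This paper treats the two problems analytically, and with a single friction. We keep their production side, delete the firm-specific wedges, and allow general technologies and type distributions. Workers search for jobs, jobs last, and search is forward-looking. Wages depend on the employment of every skill group, so agents must forecast that entire distribution. Aggregate shocks can be of any number and any persistence, provided that they are \emph{neutral}: they favor no type of worker or firm.

Our main result, Theorem \ref{thm}, is a characterization. Each worker type has an elasticity of employment with respect to slow movements in its wage, and another with respect to fast ones. If both are lower for better paid workers, then neutral shocks make earnings inequality countercyclical in the Lorenz sense. If productivity is also log-supermodular, they make the quality of workers' employers and every skill premium procyclical, and every productivity gap between firms countercyclical. If the elasticity condition fails, then the conclusions on earnings shares, employers, skill premia and productivity are each reversed in some economy.

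The economics is as follows. A recession removes relatively many low-skill workers from employment. The weak firms that relied on them must hire further up the skill distribution, which bids up low wages relative to high ones and raises those firms' relative costs. Wages are thus compressed and productivity is spread out. Earnings still become more concentrated, because the wage compression never fully offsets the employment losses that cause it.

Three qualifications delimit the result. It is a first-order statement about discounted covariances; we obtain exact statements for large shocks when jobs last one period. Productivity is measured with the wage bill as the labor input, as in \citet{hk}, whereas Gola and Tang use headcounts. Wage inequality is measured at a fixed composition of workers.

\paragraph{Literature review}
The closest work is \citet{gt}, to whom we owe the idea that one cyclical shift in matching moves wage and productivity dispersion in opposite directions. The static effects of exogenous changes in skill supply are known from \citet{teulings} and \citet{cv}, and the opposing effects of rematching on the two sides of a market from \citet{ghk}. \citet{ek} give the general static theory of one-to-many sorting. Our Lemma \ref{lem:order} adapts the logic of this literature to elastic supply. The structure of labor demand in Lemma \ref{lem:demand} is familiar from task models \citep{ar}. \citet{bot} characterize the response of static multidimensional assignments to technological change. What we add is a Lorenz comparison that needs no order on types and, above all, the passage from static comparisons to a stochastic, forward-looking equilibrium.

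Search models with heterogeneous agents and aggregate shocks are typically made tractable by arranging that values do not depend on the distribution of employment \citep{ms,robin,lr}. Here that dependence is the mechanism. Such models are normally solved numerically, for instance in sequence space \citep{abrs}. Transform methods for linear rational expectations models go back to \citet{hs}, and it is classical that sines diagonalize second differences. To our knowledge, their use to sign comovements for all distributions and technologies is new.

Finally, the cyclical upgrading of workers was described by \citet{okun} and modeled by \citet{barlevy} and \citet{chass}. \citet{iks} obtain countercyclical dispersion from first-moment shocks through a different channel, concave hiring rules.

Section \ref{sec:model} sets up the model and Section \ref{sec:eq} solves it. Section \ref{sec:micro} proves the main theorem. Section \ref{sec:drivers} turns to impulse responses, large shocks and firm-biased shocks. Section \ref{sec:end} concludes.

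\section{Model}\label{sec:model}

\subsection{Household}
Dates are $t=0,1,\dots$. There are $n\ge2$ worker types $x=1,\dots,n$, with masses $f_x>0$ that sum to one. A type may stand for any bundle of skills. All workers belong to one household, which owns the firms and the capital stock, has increasing concave utility $U(C_t)$ from consumption, and discounts at the factor $\beta\in(0,1)$. An unemployed member of type $x$ adds $h_x\geq0$ to its utility.

After the shocks of date $t$ are observed, each member chooses a probability $p$ of being employed in that period. The utility cost is $c^1_x(p)$ if she worked at $t-1$ and $c^0_x(p)$ if she did not. Let
\[
\Omega^i_x(S)=\max_{p\in[0,1]}\{pS-c^i_x(p)\},\qquad i=0,1,
\]
and let $P^i_x(S)$ be the maximizer. We assume that it is unique, so that $P_x^i$ is the derivative of $\Omega^i_x$. An employed worker moves freely between firms and earns the competitive wage $w_{xt}$.

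The leading case has \emph{exogenous separations}. Employment ends with probability $s_x$, and everyone without a job then searches at cost $c_x(p)$. Dropping the superscript $0$, we then have $\Omega^1_x(S)=(1-s_x)S+s_x\Omega_x(S)$ and $P^1_x=1-s_x+s_xP_x$. If $c_x(p)$ is the cost of the vacancies per searcher needed to deliver the job-finding probability $p$, this is competitive search \citep{moen}, with recruiting costs measured in utility and paid up front. The general formulation also allows endogenous separations.

\subsection{Production}
The final good $Y_t$ is a CES aggregate of intermediate goods, with elasticity $\xi>1$. Intermediate firms are monopolistically competitive. Their types $\theta$ have distribution $G$ on an arbitrary measurable space $\Theta$. A firm that rents capital $k$ at price $R_t$ and hires $l$ workers of type $x$ produces
\[
A_t\,q(x,\theta)\,k^\alpha l^\gamma,\qquad q>0,\quad \alpha,\gamma>0,\quad \alpha+\gamma<1 .
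\]
Each worker costs $\tau_tw_{xt}$, where $\tau_t$ is a uniform gross payroll tax or subsidy settled lump sum. The mass of firms may vary through entry and exit, as long as entrants draw their type from $G$ and exit is independent of type. Define
\[
\phi(x,\theta)=\frac{\log q(x,\theta)}{\gamma},\qquad
\sigma=\frac{\gamma(\xi-1)}{1+(1-\alpha-\gamma)(\xi-1)}>0 .
\]

\paragraph{Ordered economies}
We call the economy \emph{ordered} if $\Theta$ is an interval on which $G$ has a positive continuous density, $\phi$ is continuous and increasing in $\theta$ and strictly increasing in $x$, and $\phi(x+1,\theta)-\phi(x,\theta)$ has a positive continuous derivative in $\theta$. This is the usual log-supermodular environment.

\paragraph{Neutral shocks}
A shock is \emph{neutral} if it leaves $f$, $G$, $\phi$, $\sigma$, $\beta$ and $(c^i_x,h_x)$ unchanged. Shocks to $A_t$, investment technology, government purchases, $\tau_t$ and entry costs are neutral, and so is news about any of them.

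\section{Equilibrium Analysis}\label{sec:eq}
In equilibrium the household chooses saving and search optimally, firms maximize profits, and all markets clear. We show that the rest of the economy affects the labor market through one scalar process, and we solve the labor market for every such process. Our conclusions therefore apply in any equilibrium, however consumption, investment and entry are determined.

\subsection{One-to-many Sorting}
Let $\omega_{xt}=U'(C_t)w_{xt}$ be the wage in utility units, and let $y_{xt}=\log\omega_{xt}$. A firm's revenue equals $Y_t^{1/\xi}$ times its output raised to the power $1-1/\xi$. After maximizing over $k$ and $l$, its revenue, profit, capital and wage bill each equal a factor common to all firms times $\exp\{\sigma(\phi(x,\theta)-y_{xt})\}$. The firm therefore hires a type that attains
\[
v_t(\theta)=\max_x\{\phi(x,\theta)-y_{xt}\}.
\]
Define log TFPQ as log output minus $\alpha\log k+\gamma\log(wl)$, and log TFPR in the same way with revenue in place of output. Up to terms common to all firms,
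\begin{equation}\label{eq:tfp}
\log \mathit{TFPQ}=\gamma v_t(\theta),\quad
\log \mathit{TFPR}=(1-\alpha-\gamma)\sigma v_t(\theta),\quad
\log \text{sales}=\sigma v_t(\theta).
\end{equation}
All three are positive multiples of $v_t$, which we simply call productivity.

For $y\in\mathbb R^n$, let $\Theta_x(y)$ be the set of firms for which type $x$ is optimal, and put
\[
D_x(y)=\int_{\Theta_x(y)}\exp\{\sigma(\phi(x,\theta)-y_x)\}\,dG(\theta).
\]
If $e_{xt}$ is the employment rate of type $x$, the labor market clears when
\begin{equation}\label{eq:clear}
W_{xt}\equiv f_xe_{xt}\omega_{xt}=\exp(z_t)\,D_x(y_t),\qquad x=1,\dots,n.
\end{equation}
The scalar $z_t$ collects $A_t$, $Y_t$, $R_t$, $\tau_t$, $U'(C_t)$ and the mass of firms. Given employment and the assignment, $\tau_t$ enters no other equilibrium condition, so a suitable payroll tax generates any given process for $z_t$.

We maintain three regularity assumptions. Each $\exp\{\sigma\phi(x,\cdot)\}$ is integrable. For every $y$, the firms with several optimal types form a null set. Finally, $D$ is continuously differentiable where all of its coordinates are positive. The last two are automatic in ordered economies.

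\begin{lem}\label{lem:demand}
Suppose that $D_x(y)>0$ for all $x$.
\begin{enumerate}
\item[(a)] For $x'\ne x$, the derivatives $\partial D_x/\partial y_{x'}$ are symmetric and nonnegative, and
\[
dD_x=-\sigma D_x\,dy_x+\sum_{x'\neq x}\frac{\partial D_x}{\partial y_{x'}}\,(dy_{x'}-dy_x).
\]
\item[(b)] In an ordered economy, $y_1<\dots<y_n$, and there are thresholds $\theta_1<\dots<\theta_{n-1}$ that divide $\Theta$ into the consecutive intervals $\Theta_1,\dots,\Theta_n$. The threshold $\theta_x$ is a function of $y_{x+1}-y_x$ with positive derivative, and $\partial D_x/\partial y_{x'}=0$ for $|x-x'|>1$.
\end{enumerate}
\end{lem}
\begin{proof} See Appendix \ref{app:demand}. \end{proof}

A rise in the thresholds means that workers move to better firms, and that firms make do with less skilled workers.

\subsection{Search and Employment}
Let $S_{xt}$ be the value to the household of having a member of type $x$ employed rather than unemployed at $t$. Then
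\begin{align}
S_{xt}&=\omega_{xt}-h_x+\beta E_t\big[\Omega^1_x(S_{x,t+1})-\Omega^0_x(S_{x,t+1})\big],\label{eq:S}\\
e_{xt}&=P^1_x(S_{xt})\,e_{x,t-1}+P^0_x(S_{xt})\,(1-e_{x,t-1}).\label{eq:e}
\end{align}
Aggregate unemployment is $u_t=1-\sum_xf_xe_{xt}$.

Fix a steady state, written without time subscripts, in which every type has positive employment and $\omega_1<\dots<\omega_n$. Assume that each $P^i_x$ is continuously differentiable near $S_x$, and that
\[
\lambda_x\equiv P^1_x-P^0_x\in[0,1),\qquad
b_x\equiv\frac{\omega_x}{e_x}\Big[e_x\frac{dP^1_x}{dS}+(1-e_x)\frac{dP^0_x}{dS}\Big]>0 .
\]
Thus $\lambda_x$ is the persistence of employment, and $b_x$ is its sensitivity to the value of a job.

Let $\hat y_{xt}$, $\hat e_{xt}$, $\hat z_t$ and $J_{xt}$ be the first-order deviations of $y_{xt}$, $\log e_{xt}$, $z_t$ and $S_{xt}/\omega_x$. Put $\kappa_{xx'}=\exp(z)\,\partial D_x/\partial y_{x'}$. Equations \eqref{eq:clear}--\eqref{eq:e} become
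\begin{align}
W_x\big[(1+\sigma)\hat y_{xt}+\hat e_{xt}-\hat z_t\big]&=\sum_{x'\ne x}\kappa_{xx'}(\hat y_{x't}-\hat y_{xt}),\label{eq:L1}\\
J_{xt}&=\hat y_{xt}+\beta\lambda_xE_tJ_{x,t+1},\label{eq:L2}\\
\hat e_{xt}&=\lambda_x\hat e_{x,t-1}+b_xJ_{xt},\qquad \hat e_{x,-1}=0.\label{eq:L3}
\end{align}
The same coefficient $\lambda_x$ appears in the forward-looking equation \eqref{eq:L2} and in the backward-looking equation \eqref{eq:L3}. This is a consequence of the envelope theorem, and our method rests on it.

We measure comovement by
\[
\langle X,X'\rangle=E\sum_{t\ge0}\beta^tX_tX'_t ,
\]
and we let $\mathcal H$ be the space of adapted processes with $\langle X,X\rangle<\infty$. For mean-zero shocks, $\langle X,X'\rangle$ is the present value of the covariances of $X_t$ and $X'_t$.

\subsection{Reduction to Static Economies}
Consider first a static economy in which the employment of type $x$ has elasticity $\varepsilon_x\ge0$ with respect to its wage. By \eqref{eq:L1}, a unit rise in $z$ changes log wages by a vector $\Delta$ that solves
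\begin{equation}\label{eq:static}
W_x\big[(1+\sigma+\varepsilon_x)\Delta_x-1\big]=\sum_{x'\ne x}\kappa_{xx'}(\Delta_{x'}-\Delta_x).
\end{equation}

\begin{lem}\label{lem:static}
System \eqref{eq:static} has a unique solution, and $0<\Delta_x\le1/(1+\sigma)$ for all $x$.
\end{lem}
\begin{proof}
The matrix of the system is strictly diagonally dominant. The right-hand side of \eqref{eq:static} is nonnegative where $\Delta$ is smallest and nonpositive where $\Delta$ is largest, which gives the bounds.
\end{proof}

For each frequency $\nu\in[0,\pi]$, define
\begin{equation}\label{eq:eps}
\varepsilon_x(\nu)=\frac{b_x}{1+\beta\lambda_x^2-2\sqrt\beta\,\lambda_x\cos\nu}>0,
\end{equation}
and let $\Delta(\nu)$ solve \eqref{eq:static} with these elasticities. For $X\in\mathcal H$, the forecast revision made at date $m\geq0$ and its discounted sine transform are
\[
X^{m}_t=(E_m-E_{m-1})X_{m+t},\qquad
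\mathcal S^mX(\nu)=\sqrt{2/\pi}\,\sum_{t\ge0}\beta^{t/2}X^m_t\sin\big((t+1)\nu\big),
\]
with the convention $E_{-1}=0$. The series converges in $L^2(0,\pi)$.

\begin{lem}\label{lem:sine}
For every $\hat z\in\mathcal H$, system \eqref{eq:L1}--\eqref{eq:L3} has exactly one solution in $\mathcal H$. For all $m$, it satisfies
\begin{equation}\label{eq:sol}
\mathcal S^m\hat y_x(\nu)=\Delta_x(\nu)\,\mathcal S^m\hat z(\nu),\qquad
\mathcal S^m\hat e_x(\nu)=\varepsilon_x(\nu)\Delta_x(\nu)\,\mathcal S^m\hat z(\nu).
\end{equation}
\end{lem}
\begin{proof}
Every $X\in\mathcal H$ satisfies $X_t=\sum_{m\le t}X^m_{t-m}$, and revisions made at different dates are orthogonal. The functions $\sqrt{2/\pi}\sin((t+1)\nu)$ form an orthonormal basis of $L^2(0,\pi)$. Hence
\begin{equation}\label{eq:parseval}
\langle X,X'\rangle=\sum_{m\geq0}\beta^mE\int_0^\pi\mathcal S^mX\;\mathcal S^mX'\,d\nu .
\end{equation}

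Take a solution, and apply $E_m-E_{m-1}$ to the equations of date $m+t$. The revisions satisfy \eqref{eq:L1}--\eqref{eq:L3} without the expectation operator. Their initial condition is $\hat e^m_{x,-1}=0$, because past employment is known. Eliminating $J$ gives
\[
b_x\hat y^m_{xt}=(1+\beta\lambda_x^2)\hat e^m_{xt}-\lambda_x\hat e^m_{x,t-1}-\beta\lambda_x\hat e^m_{x,t+1}.
\]
In terms of $a_t=\beta^{t/2}\hat e^m_{xt}$, this reads
\[
b_x\beta^{t/2}\hat y^m_{xt}=(1+\beta\lambda_x^2)a_t-\sqrt\beta\,\lambda_x(a_{t-1}+a_{t+1}).
\]
Since $a_{-1}=0$ and $\sin0=0$,
\begin{align*}
\sum_{t\ge0}(a_{t-1}+a_{t+1})\sin((t+1)\nu)&=\sum_{t\ge0}a_t\big[\sin((t+2)\nu)+\sin(t\nu)\big]\\
&=2\cos\nu\sum_{t\ge0}a_t\sin((t+1)\nu).
\end{align*}
Thus $\mathcal S^m\hat e_x=\varepsilon_x(\nu)\,\mathcal S^m\hat y_x$. Substituting into the transform of \eqref{eq:L1} and using Lemma \ref{lem:static} gives \eqref{eq:sol}, and with it uniqueness.

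For existence, define $\hat y^m$ and $\hat e^m$ by inverting \eqref{eq:sol}. The multipliers are continuous on $[0,\pi]$, hence bounded. Each $\hat y^m_{xt}$ and $\hat e^m_{xt}$ is therefore a mean-square convergent linear combination of the terms of $\hat z^m$. It is known at date $m$ and, for $m\ge1$, has zero expectation at $m-1$. So the sums $\sum_{m\le t}\hat y^m_{x,t-m}$ and $\sum_{m\le t}\hat e^m_{x,t-m}$ are adapted and have the prescribed revisions, and they lie in $\mathcal H$ by \eqref{eq:parseval}. Define $J$ by \eqref{eq:L3}. Reversing the steps above and summing over $m\le t$ yields \eqref{eq:L1} and \eqref{eq:L2}.
\end{proof}

Now let $X_t$ be a differentiable function of $y_t$ and $e_t$, with first-order deviation $dX_t$. Its \emph{multiplier} $M_X(\nu)$ is the value of $dX$ when $\hat y_x=\Delta_x(\nu)$ and $\hat e_x=\varepsilon_x(\nu)\Delta_x(\nu)$. By \eqref{eq:sol} and \eqref{eq:parseval},
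\begin{equation}\label{eq:cov}
\langle dX,dX'\rangle=\int_0^\pi M_X(\nu)M_{X'}(\nu)\,\zeta(\nu)\,d\nu,\qquad
\zeta=\sum_m\beta^mE(\mathcal S^m\hat z)^2\ge0 .
\end{equation}
The shocks and their propagation through capital, entry and interest rates affect only the weight $\zeta$. Moreover, $M_u=-\sum_xf_xe_x\varepsilon_x\Delta_x<0$. A statistic therefore comoves positively with unemployment whenever a rise in $z$ lowers it in each of the static economies.

\section{Micro Implications}\label{sec:micro}
We call $X$ \emph{countercyclical} if $\langle dX,du\rangle\ge0$ for every $\hat z\in\mathcal H$, and \emph{procyclical} if $-X$ is countercyclical. The following condition governs all the comovements that we study.

\begin{condE}
Both $\displaystyle\frac{b_x}{(1-\sqrt\beta\lambda_x)^2}$ and $\displaystyle\frac{b_x}{(1+\sqrt\beta\lambda_x)^2}$ are nonincreasing in $x$.
\end{condE}

These numbers are $\varepsilon_x(0)$ and $\varepsilon_x(\pi)$, the elasticities of employment with respect to the slowest and the fastest movements in the wage. They involve neither the technology nor the distributions of types. Since $1/\varepsilon_x(\nu)$ is affine in $\cos\nu$, Condition E holds if and only if $\varepsilon_x(\nu)$ is nonincreasing in $x$ at every frequency. The same is true with strict monotonicity throughout.

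\subsection{Earnings Inequality}
Let $T_j=\sum_{x>j}W_x/\sum_xW_x$ be the earnings share of the types paid more than type $j$, for $1\le j<n$. In the static economy, the earnings of type $x$ grow by $g_x=(1+\varepsilon_x)\Delta_x$. These growth rates need not be ordered, since each type is affected by whichever types are its close substitutes. The top shares can nevertheless be signed.

\begin{lem}\label{lem:lorenz}
In any economy, if $\varepsilon_1\ge\dots\ge\varepsilon_n\geq0$, then $M_{T_j}\le0$ for every $j$. The inequality is strict if $\varepsilon_j>\varepsilon_{j+1}$.
\end{lem}
\begin{proof}
Let $B=\{j+1,\dots,n\}$, and define
\[
\bar\varepsilon=\frac{\varepsilon_j+\varepsilon_{j+1}}2,\qquad
\bar\Delta=\frac1{1+\sigma+\bar\varepsilon},\qquad
\bar g=(1+\bar\varepsilon)\bar\Delta=1-\sigma\bar\Delta .
\]
Let $H=\{x:\Delta_x>\bar\Delta\}$, and put $N(F)=\sum_{x\in F}W_x(g_x-\bar g)$ for any set $F$ of types. Sum \eqref{eq:static} over $F$. The terms with $x,x'\in F$ cancel by symmetry, so
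\[
N(F)=-\sigma\sum_{x\in F}W_x(\Delta_x-\bar\Delta)+\sum_{x\in F,\;x'\notin F}\kappa_{xx'}(\Delta_{x'}-\Delta_x).
\]
Hence $N(H)\le0\le N(H^c)$, and $N(H)<0$ unless $H$ is empty.

On $B\setminus H$ we have $\varepsilon_x\le\bar\varepsilon$ and $0<\Delta_x\le\bar\Delta$, so $g_x\le\bar g$. On $H\setminus B$ we have $\varepsilon_x\ge\bar\varepsilon$ and $\Delta_x>\bar\Delta$, so $g_x\ge\bar g$. It follows that
\begin{align*}
N(B)&=N(B\setminus H)+N(H)-N(H\setminus B)\le0,\\
N(B^c)&=N(H\setminus B)+N(H^c)-N(B\setminus H)\ge0 .
\end{align*}
Total earnings thus grow by at most $\bar g$ in $B$ and by at least $\bar g$ outside it, so $M_{T_j}\le0$.

If $\varepsilon_j>\varepsilon_{j+1}$, then $g_x<\bar g$ on $B\setminus H$. At least one of $H$ and $B\setminus H$ is nonempty, so $N(B)<0$.
\end{proof}

The lemma extends to individual earnings, with the unemployed counted at zero. Let $r_x=\omega_x/\sum_{x'}W_{x'}$ be the wage relative to mean earnings. For a convex $\Phi:[0,\infty)\to\mathbb R$ that is differentiable on $(0,\infty)$, define
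\[
I_\Phi=\sum_xf_x\big[e_x\Phi(r_x)+(1-e_x)\Phi(0)\big].
\]
Examples are the Theil index and the squared coefficient of variation. Agreement of all these indices is the Lorenz order \citep{atkinson}. Differentiating and summing by parts gives
\[
dI_\Phi=\sum_{j<n}\big[\Phi'(r_{j+1})-\Phi'(r_j)\big]dT_j-\sum_xf_xe_x\big[\Phi(0)-\Phi(r_x)+r_x\Phi'(r_x)\big]\hat e_x .
\]
Both brackets are nonnegative by convexity. Under the hypothesis of Lemma \ref{lem:lorenz}, therefore,
\begin{equation}\label{eq:index}
M_{I_\Phi}\le0\quad\text{for every }\Phi .
\end{equation}

\subsection{Wage Inequality and Firm-level Productivity}
Now let the economy be ordered. A \emph{wage gap} is $\log(w_{x'}/w_x)$ with $x'>x$. A \emph{productivity gap} is $v(\theta')-v(\theta)$ with $\theta'>\theta$, where neither firm is at a steady-state threshold. If these firms hire types $x'\geq x$, the multipliers of the two gaps are
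\begin{equation}\label{eq:gaps}
\Delta_{x'}-\Delta_x\qquad\text{and}\qquad-(\Delta_{x'}-\Delta_x).
\end{equation}
By Lemma \ref{lem:demand}, the multiplier of $\theta_x$ is a positive multiple of $\Delta_{x+1}-\Delta_x$.

\begin{lem}\label{lem:order}
In an ordered economy, if $\varepsilon_1\ge\dots\ge\varepsilon_n\geq0$, then $\Delta_1\le\dots\le\Delta_n$. If the elasticities are strictly ordered, so are the $\Delta_x$.
\end{lem}
\begin{proof}
Suppose that $\Delta_x\ge\Delta_{x+1}$. Let $\{i,\dots,j\}$ be the largest interval containing $x$ and $x+1$ on which $\Delta$ is nonincreasing. Then $\Delta_i$ is at least as large as its neighbors, and $\Delta_j$ is at most as large as its neighbors. Only neighbors appear on the right of \eqref{eq:static}, so
\[
\Delta_i\le\frac1{1+\sigma+\varepsilon_i}\le\frac1{1+\sigma+\varepsilon_j}\le\Delta_j\le\Delta_i .
\]
Hence $\Delta_x=\Delta_{x+1}$ and $\varepsilon_i=\varepsilon_j$. Both claims follow.
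\end{proof}

\subsection{The Main Theorem}
A \emph{search side} consists of the primitives $(c^i_x,h_x)$ and steady-state values $(\omega_x,S_x,e_x)$ as in Section \ref{sec:eq}. It determines $\lambda_x$ and $b_x$. Many economies share a search side while differing in $f$, $G$ and $q$.

\begin{theorem}\label{thm}
Fix $\beta$, $\sigma$ and a search side. The following statements about the economies with this search side are equivalent.
\begin{enumerate}
\item[(a)] Condition E holds.
\item[(b)] In every economy, all top earnings shares $T_j$ are countercyclical.
\item[(c)] In every ordered economy, all wage gaps are procyclical.
\item[(d)] In every ordered economy, all productivity gaps are countercyclical.
\item[(e)] In every ordered economy, all thresholds $\theta_x$ are procyclical.
\end{enumerate}
Under Condition E, every index $I_\Phi$ is also countercyclical in every economy. If Condition E holds strictly and $\hat z\ne0$, the comovements in (b)--(e) are strict, provided in (d) that the two firms hire different types.
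\end{theorem}
\begin{proof}
Under (a), Lemmas \ref{lem:lorenz} and \ref{lem:order} apply at every frequency. Together with \eqref{eq:index} and \eqref{eq:gaps}, they show that top shares, the indices $I_\Phi$ and productivity gaps have nonpositive multipliers, while wage gaps and thresholds have nonnegative ones. Since $M_u<0$, formula \eqref{eq:cov} gives (b)--(e) and the claim about $I_\Phi$. The strict versions follow from the strict parts of the lemmas and from $\int\zeta=\langle\hat z,\hat z\rangle>0$.

If (a) fails, Appendix \ref{app:nec} constructs one ordered economy and one shock that violate (b)--(e) simultaneously.
\end{proof}

A variance is half the mean squared gap between two independent draws. Part (c) therefore makes the variance of log wages procyclical in any fixed population of workers. By \eqref{eq:tfp}, part (d) makes the variances of log TFPQ, log TFPR and log sales countercyclical, whenever they are finite. This applies to any fixed distribution of firm types, including the distribution of a firm's current type given its previous one. Recessions will thus look like times of high idiosyncratic risk, although the process for firm types never changes.

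\paragraph{When the condition holds}
More educated workers find jobs at about the same rate as others, but lose them much less often \citep{cc}. Part (a) below shows that this pattern delivers Condition E. Part (b) shows that differences in skill can suffice without any other heterogeneity.

\begin{prop}\label{prop:ex}
With exogenous separations, Condition E holds strictly in each of the following cases.
\begin{enumerate}
\item[(a)] The cost $c_x(p)$ is proportional to $p^{1+1/\chi}$ for some $\chi>0$, as with Cobb--Douglas matching. All types have the same job-finding probability $p<1$, separation rates satisfy $p\ge s_1>\dots>s_n>0$, and $h_x/\omega_x<1$ is nonincreasing in $x$.
\item[(b)] All types have the same $s>0$, the same $h$, and the same urn-ball cost $c(p)=-c_0\log(1-p)$, and $\beta(1-s)\le3/4$.
\end{enumerate}
It fails if all types have the same Cobb--Douglas cost, the same $s\in(0,1)$, and $h=0$.
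\end{prop}
\begin{proof} See Appendix \ref{app:ex}. \end{proof}

With an annual discount factor of $0.96$, the restriction in (b) is met when $s\ge0.22$.

\paragraph{Measurement}
If labor is measured by headcount, log TFPQ is $\log q(x,\theta)$ up to a common term. It changes only for firms near a threshold, which upgrade their workforce in recessions. That raises the variance when those firms lie above the mean and lowers it when they lie below, so the sign depends on $G$. Similarly, the variance of log wages among those currently employed contains a composition term that Theorem \ref{thm} does not sign.

\section{Structural Drivers of Business Cycles}\label{sec:drivers}

\paragraph{Impulse responses}
Consider a single neutral innovation at date $0$, such as a fall in $A_t$, so that $\hat z$ is deterministic. If the response of unemployment has a standard shape, whether decaying, hump-shaped or oscillating, we can sign the other responses on impact and cumulatively at every horizon.

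\begin{prop}\label{prop:irf}
Assume Condition E. Suppose that $du_0>0$ and $du_t=a_1du_{t-1}+a_2du_{t-2}$ for $t\ge1$, where $du_{-1}=0$ and the roots of $\rho^2=a_1\rho+a_2$ have modulus at most one. Let $X$ be a top share or an index $I_\Phi$ or, in an ordered economy, a productivity gap or minus a wage gap. Then
\[
\sum_{t<L}\beta^{t/2}dX_t+\tfrac12\beta^{L/2}dX_L\ge0\qquad\text{for every }L\ge0 .
\]
If the roots have modulus below $\sqrt\beta$, the undiscounted comovement $\sum_tdX_t\,du_t$ is also nonnegative.
\end{prop}
\begin{proof}
If $r>0$ and $r$ times each root has modulus below one, then
\begin{equation}\label{eq:ar}
\sum_{t\geq0}r^tdu_t\sin((t+1)\nu)=\frac{du_0\,(1+a_2r^2)\sin\nu}{\big|1-a_1r\exp(\mathrm i\nu)-a_2r^2\exp(2\mathrm i\nu)\big|^2}\ge0 .
\end{equation}
Taking $r=\sqrt\beta$ shows that $\mathcal S^0dX=(M_X/M_u)\,\mathcal S^0du\ge0$. For the first claim, integrate this function against
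\[
\sum_{t<L}\sin((t+1)\nu)+\tfrac12\sin((L+1)\nu)=\tfrac12\big[1-\cos((L+1)\nu)\big]\cot(\nu/2)\ge0 .
\]
For the second, integrate it against \eqref{eq:ar} with $r=1/\sqrt\beta$.
\end{proof}

\paragraph{Large shocks}
Suppose that jobs last one period, so that $c^0=c^1$, and that all types have the same search primitives. Then $e_{xt}=e(\omega_{xt})$, with $e(\omega)=P(\omega-h)$. No approximation is needed in this case, and the results hold date by date.

\begin{prop}\label{prop:global}
Let $e_{xt}=e(\omega_{xt})$, where $e(\cdot)$ is nondecreasing and, on the open interval where it is positive, continuously differentiable with nonincreasing elasticity. Take any two dates at which all types have positive employment and unemployment differs. The date with higher unemployment has weakly more unequal earnings in the Lorenz order. In an ordered economy it also has weakly lower thresholds, smaller wage gaps and larger productivity gaps.
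\end{prop}
\begin{proof} See Appendix \ref{app:global}. \end{proof}

The same proof compares steady states of the model with long-lived jobs, whenever steady-state employment is such a function of the wage.

\paragraph{Market efficiency shocks}
Neutral shocks can be told apart from the shock of \citet{gt}. Take an ordered economy with bounded $\Theta$, and switch off our channel by making $\lambda_x$ and $b_x$ common to all types. Then $\Delta_x(\nu)$ does not depend on $x$, so $\hat z$ moves neither gaps nor shares.

Add a labor wedge $\exp(\eta_t\theta)$, with $\eta\in\mathcal H$ and zero in the steady state. In \eqref{eq:L1}, $\hat z_t$ is replaced by $\hat z_t-(1+\sigma)\bar\theta_x\eta_t$, where $\bar\theta_x$ is the wage-bill-weighted mean of $\theta$ over $\Theta_x$ and increases in $x$. The arguments of Lemmas \ref{lem:sine} and \ref{lem:order} show that, at each frequency, the response of $\hat y_x$ to $\eta$ is nonincreasing in $x$. So is the response of earnings, which is $1+\varepsilon(\nu)$ times as large. Wage gaps and top earnings shares therefore have a nonnegative comovement. Under neutral shocks and Condition E, their comovement is nonpositive by \eqref{eq:cov}.

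\section{Concluding Remarks}\label{sec:end}
Once workers must search for jobs, sorting turns ordinary aggregate shocks into movements in dispersion. Countercyclical productivity dispersion, procyclical wage gaps and countercyclical earnings inequality then have a common cause, namely that the employment of low-wage workers is more elastic. Condition E states exactly what this must mean for the conclusions to hold for all distributions and shocks.

Our results concern signs, and we make no claim about how much of the observed variation the mechanism explains. The method relies on search being privately efficient, which puts the same persistence in \eqref{eq:L2} and \eqref{eq:L3}, and on employed workers moving freely between firms. Inefficient bargaining, frictions in job-to-job moves and selective firm exit remain open.

\appendix
\section{Omitted Proofs and Derivations}

\subsection{Proof of Lemma \ref{lem:demand}}\label{app:demand}
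(a) The function
\[
\Pi(y)=\frac1\sigma\int\max_x\exp\{\sigma(\phi(x,\theta)-y_x)\}\,dG(\theta)
\]
is finite and convex. Since ties are null, dominated convergence shows that $D$ is continuous and that $D=-\nabla\Pi$. The Jacobian of $D$ is therefore symmetric. For $x'\ne x$, raising $y_{x'}$ enlarges $\Theta_x$ and leaves the integrand of $D_x$ unchanged, so $\partial D_x/\partial y_{x'}\ge0$. Adding a constant $a$ to every coordinate of $y$ multiplies $D$ by $\exp(-\sigma a)$. Hence $\sum_{x'}\partial D_x/\partial y_{x'}=-\sigma D_x$, which gives the formula.

(b) Since $\phi$ has strictly increasing differences, any type that is optimal for $\theta$ is at most any type that is optimal for $\theta'>\theta$. Every $\Theta_x$ has positive measure, so these sets are consecutive nondegenerate intervals. At the common endpoint of $\Theta_x$ and $\Theta_{x+1}$,
\[
y_{x+1}-y_x=\phi(x+1,\theta_x)-\phi(x,\theta_x)>0 .
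\]
By the inverse function theorem, $\theta_x$ is a continuously differentiable function of $y_{x+1}-y_x$ with positive derivative. Locally, $D_x$ is then a continuously differentiable function of $y_{x-1}$, $y_x$ and $y_{x+1}$ alone. \qed

\subsection{Necessity in Theorem \ref{thm}}\label{app:nec}
Suppose that Condition E fails. Then $\varepsilon_j(\nu_0)<\varepsilon_{j+1}(\nu_0)$ for some $j$ and some $\nu_0\in\{0,\pi\}$.

\medskip\noindent\textbf{Step 1. A family of ordered economies.}
Take any $\kappa>0$ and any positive $W_1,\dots,W_n$, scaled so that the masses $f_x=W_x/(e_x\omega_x)$ sum to one. Let $y_x=\log\omega_x$ and $\Theta=[0,n]$, and set
\[
\phi(x,\theta)=y_x+\delta\Big(x\theta-\frac{x(x-1)}2\Big),\qquad 0<\delta<\frac1n\min_x(y_{x+1}-y_x).
\]
Then $\phi(x+1,\theta)-\phi(x,\theta)=y_{x+1}-y_x+\delta(\theta-x)>0$. The technology is ordered, and at the steady-state wages its thresholds are $\theta_x=x$.

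Choose a positive continuous function $\psi$ on $[0,n]$ with $\int_{x-1}^x\psi=W_x$ for all $x$, and with $\psi(x)=\delta\kappa$ for $x=1,\dots,n-1$. Let $G$ have density $\psi(\theta)\exp\{-z-\sigma v(\theta)\}$, where $z$ is the normalizing constant. The steady-state payroll tax is set to deliver this value of $z$. Then \eqref{eq:clear} holds, and $\kappa_{x,x+1}=\psi(x)/\delta=\kappa$.

\medskip\noindent\textbf{Step 2. Reversing the multipliers.}
Work at the frequency $\nu_0$. For fixed $W$, as $\kappa\to0$, system \eqref{eq:static} gives
\[
\Delta_x\to\frac1{1+\sigma+\varepsilon_x},\qquad g_x\to\frac{1+\varepsilon_x}{1+\sigma+\varepsilon_x}.
\]
The first limit is strictly decreasing in $\varepsilon_x$, and the second is strictly increasing. Choose $W$ so concentrated on types $j$ and $j+1$ that the $W$-weighted mean of the second limit is strictly larger over $x>j$ than over $x\le j$. For small $\kappa$ we then have $\Delta_{j+1}<\Delta_j$ and $M_{T_j}>0$. By continuity, both inequalities hold on an interval of frequencies.

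\medskip\noindent\textbf{Step 3. Choosing the shock.}
Let $\hat z\ne0$ be deterministic, with $\mathcal S^0\hat z$ supported in that interval. By \eqref{eq:cov},
\[
\langle dT_j,du\rangle<0,\qquad\langle\hat y_{j+1}-\hat y_j,du\rangle>0 .
\]
Both expressions are continuous in $\hat z\in\mathcal H$, so we may truncate $\hat z$ after finitely many dates and obtain a bounded shock. The first inequality contradicts (b). The second contradicts (c) and (e), and also (d) for two firms that hire types $j$ and $j+1$. \qed

\subsection{Proof of Proposition \ref{prop:ex}}\label{app:ex}
Drop the index $x$ and write $p=P(S)$. In a steady state, \eqref{eq:e} gives $se=p(1-e+se)$. Together with \eqref{eq:S}, this yields
\begin{equation}\label{eq:ss}
\lambda=(1-s)(1-p),\qquad b=\frac{s\,\omega P'(S)}{p},\qquad \omega=h+S-\beta(1-s)\big(S-\Omega(S)\big).
\end{equation}
For given primitives, $d\omega/dS=1-\beta\lambda>0$.

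\medskip\noindent\textbf{Case (a).}
Here $P'(S)=\chi p/S$ and $\Omega=pS/(1+\chi)$, so
\begin{equation}\label{eq:cd}
b=s\,\chi\,\frac{1-\beta(1-s)\big(1-\frac p{1+\chi}\big)}{1-h/\omega}.
\end{equation}
The fraction increases in $s$ and in $h/\omega$. The ratio $s/(1+\sqrt\beta\lambda)^2$ is strictly increasing in $s$, because $\lambda$ falls with $s$. The derivative of $s/(1-\sqrt\beta\lambda)^2$ has the sign of $1-\sqrt\beta(1-p)(1+s)$, which is positive for $s\le p$. Condition E therefore holds strictly.

\medskip\noindent\textbf{Case (b).}
Choose units so that $c_0=1$. Positive employment requires $S>1$, and then $P=1-1/S$ and $\Omega=S-1-\log S$. Put $a=\sqrt\beta(1-s)<1$ and $\varrho=\beta(1-s)\le3/4$. By \eqref{eq:ss}, $\omega=h+S-\varrho-\varrho\log S$, and
\[
\varepsilon(\pi)=\frac{s\,\omega S}{(S-1)(S+a)^2},\qquad
\varepsilon(0)=\varepsilon(\pi)\Big(\frac{S+a}{S-a}\Big)^2 .
\]
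The last factor decreases in $S$, so it suffices to show that $\varepsilon(\pi)$ is strictly decreasing in $S$. We have
\[
\frac{d\log\varepsilon(\pi)}{d\log S}=\frac{S-\varrho}\omega-\frac1{S-1}-\frac{2S}{S+a}
\le\frac{S-\varrho}\omega-\frac{2S^2-S+1}{S^2-1}.
\]
The last fraction exceeds $15/8$, because $S^2-8S+23>0$. The tangent to the logarithm at $5/3$ gives $\log S\le0.6S-0.48$. Hence
\[
\varrho\log S\le0.45S-0.36\le\tfrac7{15}\big(S-\tfrac34\big)\le\tfrac7{15}(S-\varrho).
\]
Thus $(S-\varrho)/\omega\le15/8$, and the derivative is negative.

\medskip\noindent\textbf{The case of failure.}
With common Cobb--Douglas primitives, $p$ increases strictly with the wage. So $\lambda$ decreases and, by \eqref{eq:cd} with $h=0$, $b$ increases. Hence $\varepsilon_x(\pi)$ is strictly increasing in $x$. \qed

\subsection{Proof of Proposition \ref{prop:global}}\label{app:global}
Let $O$ be the set of vectors $y$ at which all employment rates are positive. It is open and convex, and it is preserved when coordinates increase. Let $F_x$ be an antiderivative of the function $y_x\mapsto f_x\exp(y_x)\,e(\exp y_x)$. For given $z$, the solutions of \eqref{eq:clear} in $O$ are the critical points of the strictly convex function $\exp(z)\Pi(y)+\sum_xF_x(y_x)$. There is therefore at most one. In particular, the two dates have different values $z'<z''$.

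Start from the solution at $z'$. By the implicit function theorem and Lemma \ref{lem:static}, it extends to a continuously differentiable branch $y(z)$. Its derivative solves \eqref{eq:static} at the current point, with $\varepsilon_x$ equal to the elasticity of $e(\cdot)$ at $\omega_x$. Since $0<dy_x/dz\le1/(1+\sigma)$, the branch stays in a compact subset of $O$ for $z\le z''$. By \eqref{eq:clear}, every $D_x$ stays bounded away from zero along it. The branch thus extends to $z''$, where by uniqueness it reaches the other solution.

Unemployment is nonincreasing along the branch, so $z'$ belongs to the date with higher unemployment. At each point, list the types in order of their current wages. The elasticities are then nonincreasing, so \eqref{eq:index}, whose derivation allows ties, gives $dI_\Phi/dz\le0$. Integrating proves the Lorenz comparison.

In an ordered economy, Lemma \ref{lem:order} shows that wage gaps, and hence thresholds, are nondecreasing in $z$. Finally, $v(\theta)$ is Lipschitz in $z$, and its right derivative is $-\Delta_x$ for some type $x$ that is optimal for $\theta$. Optimal types are ordered across firms, so $v(\theta')-v(\theta)$ is nonincreasing in $z$ whenever $\theta'>\theta$. \qed

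\end{document}
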